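\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fD}{\mathfrak D}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

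\title[A short proof of convergence of TSAW to TSRM]{A short proof of the convergence of ``true'' self-avoiding walks to the ``true'' self-repelling motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kosygina and Peterson that the rescaled ``true'' self-avoiding walk, together with its local time at the current position, converges to the ``true'' self-repelling motion of T\'oth and Werner. The proof rests on one estimate: two discrete local time curves started at adjacent heights stay distinct for $r$ steps with probability $O(r^{-1/2})$. Used once, it leads to the joint Ray-Knight theorem. Used on both sides of an edge, it shows that the walk cannot cross an interval without accumulating local time there. The functional limit theorem then follows by a deterministic argument. No earlier result about the walk is assumed.
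\end{abstract}

\maketitle

\section{Introduction and the main result}

Fix $\beta>0$ and let $\lambda=e^{-\beta}$. For a nearest neighbor path $(X_t)_{t\in\Z_+}$ on $\Z$ put
\[
 \cE^\pm_t(k)=\sum_{s=0}^{t-1}\ind{X_s=k,\ X_{s+1}=k\pm1},\qquad L(t,k)=\sum_{s=0}^t\ind{X_s=k},
\]
and let $\mathcal C_t(k)=\cE^+_t(k)+\cE^-_t(k+1)$ count the crossings of the edge $\{k,k+1\}$ in either direction. The ``true'' self-avoiding walk (TSAW) is the random nearest neighbor path with $X_0=0$ such that, on the event $\{X_t=k\}$,
\begin{equation}\label{tsaw}
 P(X_{t+1}=k+1\mid X_0,\dots,X_t)=\frac{\lambda^{\mathcal C_t(k)}}{\lambda^{\mathcal C_t(k)}+\lambda^{\mathcal C_t(k-1)}}.
\end{equation}

This model is T\'oth's variant \cite{Tot95} of a walk proposed in \cite{APP83}. T\'oth found the scaling limit of its local time profile at a single inverse local time, a result known as a generalized Ray-Knight theorem (GRKT). T\'oth and Werner \cite{TW98} then built the expected limit of the walk itself, the ``true'' self-repelling motion (TSRM), out of coalescing Brownian motions. Newman and Ravishankar \cite{NR06} proved convergence to the TSRM for a different lattice model. For the TSAW the question was settled by Kosygina and Peterson \cite{KP25}, whose theorem we reprove here.

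\begin{theorem}[{\cite[Theorem 1]{KP25}}]\label{thm:main}
Let $\fX$ be the TSRM, let $\fH$ be its local time at the current position, and set
\[
 \s^2=\frac{\sum_{j\in\Z}j^2\lambda^{j^2}}{\sum_{j\in\Z}\lambda^{j^2}}.
\]
Then, in the Skorokhod topology on $D([0,\infty))^2$,
\begin{equation}\label{main}
 \left(\frac{X_{\fl{nt}}}{(2\s)^{-2/3}n^{2/3}},\ \frac{L(\fl{nt},X_{\fl{nt}})}{(2\s)^{2/3}n^{1/3}}\right)_{t\ge0}
 \underset{n\to\infty}{\Longrightarrow}\ (\fX(t),\fH(t))_{t\ge0}.
\end{equation}
\end{theorem}

The proof in \cite{KP25} has three parts. First, T\'oth's theorem is extended to several curves \emph{together with the points where they merge or are absorbed}. This requires gambler's ruin and overshoot estimates for the difference of two curves. Second, tightness is proved by a union bound over a grid of curves. Third, the limit is identified by sampling at independent exponential times. Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP26} recently streamlined the last two parts. Their theorem covers many other walks, constructs the limit, and gives convergence of the whole local time field. Its hypothesis is again the joint GRKT with merge and absorption points, and its proof again goes through tightness and finite dimensional distributions.

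The present proof needs neither convergence of merge points nor a tightness argument for the walk. It runs as follows.
\begin{itemize}
\item[--] One Lyapunov function gives a coalescence estimate for two discrete curves (Proposition~\ref{prop:coal}). The estimate is uniform in the starting points, including points at the boundary, and involves no overshoots.
\item[--] This estimate and the martingale central limit theorem give the joint GRKT for forward curves (Theorem~\ref{thm:RK}). T\'oth's one-curve theorem is not used.
\item[--] The excursions of the walk to the two sides of an edge are independent, and by the same estimate long ones are rare. So a long left excursion and a long right excursion are unlikely to be close in local time (Proposition~\ref{prop:cross}).
\item[--] Given these two facts, monotonicity of local times forces pathwise convergence under a Skorokhod coupling (Section~\ref{sec:proof}).
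\end{itemize}
Apart from textbook theorems, the only input is the description of the limit in \cite{TW98}, recalled in Section~\ref{sec:TSRM}. Unlike \cite{KMMP26}, we do not construct the limit.

Several ingredients are borrowed. The urn representation and its exponential ergodicity are due to T\'oth \cite{Tot95}; we include a short proof. Comparing well separated curves with independent random walks, and reading off backward curves from forward ones, are both done in \cite{KP25}, the latter following \cite{TW98}. Martingale proofs of convergence to coalescing Brownian motions appear, for instance, in \cite{NT15}. The duality between reflection and absorption is Siegmund's \cite{Sie76}. Exponential corrections to a linear Lyapunov function are used in \cite{Tot95,KP25}, and the Laplace transform bound on a coalescence time is in the spirit of \cite{CSST21}. To our knowledge, the new points are the Lyapunov function \eqref{W}, the crossing estimate, and its use in place of tightness.

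Section~\ref{sec:prelim} fixes notation and states the three results named above. Theorem~\ref{thm:main} is deduced from them in Section~\ref{sec:proof}. Sections~\ref{sec:RK} and~\ref{sec:cross} prove the GRKT and the crossing estimate. Appendix~\ref{sec:urn} treats the urns, and Appendix~\ref{sec:coal}, which relies only on Appendix~\ref{sec:urn}, proves the coalescence estimate. The letters $C,c$ denote positive constants that depend only on $\lambda$ and may change from line to line.

\section{Preliminaries, the joint GRKT and the crossing estimate}\label{sec:prelim}

\subsection{Properties of TSRM and its local time}\label{sec:TSRM}
For a continuous $f:[x,\infty)\to\R$ with $f(x)>0$ let
\[
 \hat f(y)=f(y)+\max_{x\le u\le y}f(u)^-,\qquad\text{where } a^-=\max(-a,0),
\]
be its reflection at $0$. Let $\Psi_x(f)$ be $\hat f$ stopped at its first zero in $[x\vee0,\infty)$. If $B$ is a standard Brownian motion with $B(x)=h$, then $\Psi_x(B)$ is a \emph{reflected/absorbed Brownian motion} (RAB) from $(x,h)$.

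Take points $z_i=(x_i,h_i)\in\R\times(0,\infty)$, $i\le I$, numbered so that $x_1\le\dots\le x_I$, and independent Brownian motions $B_i$ started from them. \emph{Coalescing RABs} $R_1,\dots,R_I$ from these points are defined recursively: $R_i$ equals $\Psi_{x_i}(B_i)$ until it first meets one of $R_1,\dots,R_{i-1}$, and from then on it follows the curve it met.

We use two facts from \cite[Sections 2--4]{TW98}; see also the summary in \cite[Section 2.1]{KP25}.

\smallskip\noindent$\circ$ \emph{Local time.} Almost surely, $\fX$ is continuous and there is a jointly continuous function $\fL(t,y)$, non-decreasing in $t$, such that
\begin{equation}\label{occ}
 \int_0^t\ind{\fX(s)\in A}\,ds=\int_A\fL(t,y)\,dy\qquad\text{for all $t\ge0$ and Borel }A\subset\R.
\end{equation}
Moreover, $\fH(t)=\fL(t,\fX(t))$.

\smallskip\noindent$\circ$ \emph{Ray-Knight curves.} For $z=(x,h)\in\R\times(0,\infty)$ the time $\ft_z=\inf\{t:\fL(t,x)>h\}$ is a.s.\ finite. Let $\Lambda_z=\fL(\ft_z,\cdot)$, so that $\Lambda_z(x)=h$, and let $\Lambda_z^+$ be the restriction of $\Lambda_z$ to $[x,\infty)$. Then $\Lambda^+_{z_1},\dots,\Lambda^+_{z_I}$ are coalescing RABs from $z_1,\dots,z_I$.

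\smallskip
Let $\D=\Q\times(\Q\cap(0,\infty))$, and write $z=(x,h)$ and $z'=(x',h')$ for its elements. The two facts imply that almost surely:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\fL(t,y)\to\infty$ as $t\to\infty$, for every $y\in\R$;
\item\label{P2} $\Lambda_{z'}(x)\ne h$ for all $z,z'\in\D$ with $x'<x$;
\item\label{P3} whenever $\fL(s,y)<\fL(t,y)$, there is $z'\in\D$ with $x'<y$ and $s<\ft_{z'}<t$.
\end{enumerate}
Indeed, for each $q\in\N$ a RAB from $(-q,h)$ stays above $h/2$ on $[-q,q]$ with probability tending to $1$ as $h\to\infty$, which gives \ref{P1}. The marginals of a RAB after its starting point have no atoms in $(0,\infty)$, which gives \ref{P2}. For \ref{P3}, take a rational $x'<y$ close to $y$ and a rational $h'\in(\fL(s,x'),\fL(t,x'))$. Since $\int\fL(t,y)\,dy=t$, it follows from \ref{P3} that $\{\ft_z:z\in\D\}$ is dense in $[0,\infty)$.

\subsection{Discrete Ray-Knight curves}
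Write $\cE_t=\cE_t^+$. Crossings of an edge alternate in direction, so
\begin{equation}\label{balance}
 \cE^-_t(k)=\cE_t(k-1)+\ind{k\le0}-\ind{k\le X_t}.
\end{equation}
In particular,
\begin{equation}\label{site}
 |L(t,k)-\cE_t(k-1)-\cE_t(k)|\le1.
\end{equation}
If $X_t=k$, then \eqref{balance} shows that the probability in \eqref{tsaw} equals
\[
 p_i:=\frac{\lambda^{2i-1}}{1+\lambda^{2i-1}},\qquad\text{where } i=\cE^+_t(k)-\cE^-_t(k)+\frac{1-\sgn k}2.
\]
So the walk can be built from independent Markov chains $\fD^k$, $k\in\Z$, called \emph{urns}. The urn $\fD^k$ starts at $(1-\sgn k)/2$ and moves from $i$ to $i+1$ with probability $p_i$, and to $i-1$ otherwise. On its $j$-th departure from $k$ the walk copies the $j$-th step of $\fD^k$. Almost surely each urn makes infinitely many steps in both directions. Since $p_{1-i}=1-p_i$, the process $1-\fD^k$ has the law of $\fD^{-k}$. We call this \emph{mirror symmetry}; it corresponds to replacing $X$ by $-X$.

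Let $F_k(m)$ be the number of up steps of $\fD^k$ before its $m$-th down step, with $F_k(0)=0$. Define independent non-decreasing random maps $\Phi_k:\Z_+\to\Z_+$, and their compositions, by
\[
 \Phi_k(m)=F_k(m+\ind{k\le0}),\qquad \Phi_{k,l}=\Phi_l\circ\dots\circ\Phi_{k+1}\quad(k\le l),
\]
where $\Phi_{k,k}$ is the identity. We call $l\mapsto\Phi_{k,l}(m)$ the \emph{forward curve} from $(k,m)$. Forward curves stay together once they meet, and the one from $(0,0)$ is identically zero. The following estimate is proved in Appendix~\ref{sec:coal}.

\begin{proposition}[Coalescence estimate]\label{prop:coal}
For all integers $k<l$ and $0\le m\le m'$,
\[
 P\big(\Phi_{k,l}(m)\ne\Phi_{k,l}(m')\big)\le\frac{C(m'-m)}{\sqrt{l-k}}.
\]
\end{proposition}

If $k>X_t$, then the last departure from $k$ before time $t$, if any, was to the left, so $\cE_t(k)=F_k(\cE_t^-(k))$. In any case $\cE_t(k)\le F_k(\cE^-_t(k)+1)$. By \eqref{balance}, for all $t$ and $k$,
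\begin{equation}\label{sub}
 \cE_t(k)\le\Phi_k(\cE_t(k-1)),\qquad\text{with equality if }k>X_t.
\end{equation}

This implies that the walk visits every site infinitely often. Indeed, if a site is visited infinitely often then so are its neighbors, so by symmetry it is enough to exclude $X_t\to+\infty$. On that event $m=\sup_t\cE_t(0)$ is finite, and \eqref{sub} forces $\Phi_{0,l}(m)\ge1$ for all $l\ge0$. But by Proposition~\ref{prop:coal}, almost surely every forward curve from a point $(0,m)$ merges with the zero curve.

Let $\tau_{k,m}$ be the time at which the walk is at $k$ and is about to make its $(m+1)$-th step from $k$ to $k+1$. By \eqref{sub},
\begin{equation}\label{flow}
 \cE_{\tau_{k,m}}(l)=\Phi_{k,l}(m),\qquad l\ge k.
\end{equation}

\subsection{The joint GRKT and the crossing estimate}
Let $N=(n/2\s)^{2/3}$. The two denominators in \eqref{main} are then $N$ and $2\s\sqrt N$. Define
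\[
 \cX_n(t)=\frac{X_{\fl{nt}}}N,\qquad \cL_n(t,y)=\frac{\cE_{\fl{nt}}(\fl{Ny})}{\s\sqrt N},\qquad t\ge0,\ y\in\R.
\]
For $z=(x,h)$ let
\[
 t^n_z=\frac1n\,\tau_{\fl{Nx},\fl{\s h\sqrt N}},\qquad\Lambda^n_z=\cL_n(t^n_z,\cdot),
\]
and let $\Lambda^{n,+}_z$ be the restriction of $\Lambda^n_z$ to $[x,\infty)$. Among the first $t$ steps, $(t+X_t)/2$ go to the right, and $n=2\s N^{3/2}$. Therefore
\begin{equation}\label{area}
 \int_\R\Lambda^n_z(y)\,dy=t^n_z+\frac{\fl{Nx}}n.
\end{equation}
All limit processes below are continuous, so Skorokhod convergence to them is locally uniform convergence.

\begin{theorem}[Joint forward GRKT]\label{thm:RK}
For any $z_1,\dots,z_I\in\R\times(0,\infty)$,
\[
 (\Lambda^{n,+}_{z_i})_{i\le I}\underset{n\to\infty}{\Longrightarrow}(\Lambda^+_{z_i})_{i\le I}.
\]
\end{theorem}

Local times alone do not detect a long and very fast excursion of the walk. To exclude such excursions we define, for $y\in\R$ and $q\in\N$,
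\[
 G_n(y,q)=1\wedge\inf\Big\{|\cL_n(t,y)-\cL_n(s,y)|:\ \cX_n(s)\le y-\tfrac1q,\ \ \cX_n(t)\ge y+\tfrac1q,\ \ \cL_n(t,y)\le q\Big\}.
\]
The times $s,t\ge0$ may come in either order. Thus $G_n(y,q)$ measures the least local time at $y$ spent on a crossing of $[y-1/q,y+1/q]$, before that local time exceeds $q$.

\begin{proposition}[Crossing estimate]\label{prop:cross}
For all $y\in\R$, $q\in\N$ and $\delta\in(0,1)$,
\[
 \limsup_{n\to\infty}P\big(G_n(y,q)<\delta\big)\le Cq^2\delta.
\]
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It is enough to show that every sequence of values of $n$ has a subsequence along which \eqref{main} holds. The variables $G_n(y,q)$ lie in $[0,1]$. By Theorem~\ref{thm:RK} we can therefore choose a subsequence along which the countable family
\[
 \big((\Lambda^{n,+}_z)_{z\in\D},\ (G_n(y,q))_{y\in\Q,\,q\in\N}\big)
\]
converges in law. By Proposition~\ref{prop:cross}, the limit of each $G_n(y,q)$ is a.s.\ positive. By the Skorokhod representation and transfer theorems \cite[Theorems 4.30 and 6.10]{Kal02}, we can place the TSRM and one copy of the walk for each $n$ on a common probability space so that, almost surely along the subsequence,
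\begin{gather}
 \Lambda^{n,+}_z\to\Lambda^+_z\quad\text{locally uniformly, for all }z\in\D,\label{A}\\
 \liminf_n G_n(y,q)>0\quad\text{for all }y\in\Q,\ q\in\N.\label{B}
\end{gather}
Fix an outcome for which \eqref{A}, \eqref{B} and the almost sure properties in Section~\ref{sec:TSRM} hold. The rest of the proof is deterministic. Recall that functions $f_n$ converge locally uniformly to a continuous $f$ if and only if $f_n(u_n)\to f(u)$ whenever $u_n\to u$.

\medskip\noindent\emph{Step 1: $\Lambda^n_z\to\Lambda_z$ locally uniformly on all of $\R$, for $z\in\D$.}
Let $z'\in\D$ with $x'<x$. We claim that, for large $n$, the times $t^n_z,t^n_{z'}$ are in the same order as $\ft_z,\ft_{z'}$. If $\ft_{z'}>\ft_z$, then $\Lambda_{z'}(x)>h=\Lambda_z(x)$ by \ref{P2}. By \eqref{A} we get $\Lambda^n_{z'}(x)>\Lambda^n_z(x)$ for large $n$, and so $t^n_{z'}>t^n_z$. The case $\ft_{z'}<\ft_z$ is the same with the inequalities reversed.

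Now let $y_n\to y$ and $\e>0$. By \eqref{A} we may assume $y\le x$. By \ref{P1} there is $t$ with $\fL(t,y)=\Lambda_z(y)+\e$. By \ref{P3} there is $z'\in\D$ with $x'<y$ and $\ft_z<\ft_{z'}<t$. The claim gives $\Lambda^n_z\le\Lambda^n_{z'}$ for large $n$, so by \eqref{A}
\[
 \limsup_n\Lambda^n_z(y_n)\le\Lambda_{z'}(y)\le\Lambda_z(y)+\e.
\]
If $\Lambda_z(y)>\e$, take $s$ with $\fL(s,y)=\Lambda_z(y)-\e$, and then $z'\in\D$ with $x'<y$ and $s<\ft_{z'}<\ft_z$. In the same way, $\liminf_n\Lambda^n_z(y_n)\ge\Lambda_z(y)-\e$. This bound is trivial if $\Lambda_z(y)\le\e$.

\medskip\noindent\emph{Step 2: $t^n_z\to\ft_z$ for $z\in\D$.}
By \eqref{occ}, $\Lambda_z$ has compact support. Choose $b\in\N$ with $\Lambda_z(\pm b)=0$. If $|\cX_n|$ reaches $b+1$ by time $t^n_z$, then the walk, which starts at $0$, has crossed $[b-1,b+1]$ or $[-b-1,-b+1]$ by that time. In that case
\[
 G_n(b,1)\wedge G_n(-b,1)\le\Lambda^n_z(b)\vee\Lambda^n_z(-b).
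\]
The right side tends to $0$ by Step 1, so by \eqref{B} this happens for only finitely many $n$. Hence the functions $\Lambda^n_z$ are supported in a common bounded interval. By \eqref{area} and Step 1, $t^n_z\to\int\Lambda_z(y)\,dy=\ft_z$.

\medskip\noindent\emph{Step 3: $\cL_n\to\fL$ locally uniformly.}
Let $(t_n,y_n)\to(t,y)$. If $z\in\D$ and $\ft_z>t$, then $t^n_z>t_n$ for large $n$, and so
\[
 \limsup_n\cL_n(t_n,y_n)\le\lim_n\Lambda^n_z(y_n)=\fL(\ft_z,y).
\]
Likewise $\liminf_n\cL_n(t_n,y_n)\ge\fL(\ft_z,y)$ if $\ft_z<t$. The times $\ft_z$ are dense, $\fL$ is continuous, and $\fL(0,y)=0$. Hence $\cL_n(t_n,y_n)\to\fL(t,y)$.

\medskip\noindent\emph{Step 4: $\cX_n\to\fX$ locally uniformly.}
Suppose that $t_n\to t$ but $\cX_n(t_n)\not\to\fX(t)$. Then there are $y\in\Q$ and an integer $q>\fL(t,y)$ such that, for infinitely many $n$, the interval $J=[y-1/q,y+1/q]$ lies strictly between $\fX(t)$ and $\cX_n(t_n)$. Choose $\delta>0$ so that $\fX$ avoids $J$ during $[t,t+\delta]$.

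By \eqref{occ}, the continuous function $\fL(t+\delta,\cdot)-\fL(t,\cdot)$ has integral $\delta$ and vanishes off $\fX([t,t+\delta])$. It is therefore zero at $y$, and positive at some $y'\notin J$ on the same side of $J$ as $\fX(t)$. By Step 3, $\cL_n(t+\delta,y')>\cL_n(t,y')$ for large $n$. So there are times $s_n\in[t,t+\delta]$ with $\cX_n(s_n)=\fl{Ny'}/N$.

For infinitely many $n$, the points $\cX_n(s_n)$ and $\cX_n(t_n)$ thus lie on opposite sides of $J$. By Step 3, both $\cL_n(s_n,y)$ and $\cL_n(t_n,y)$ tend to $\fL(t,y)<q$. Hence $\liminf_nG_n(y,q)=0$, contrary to \eqref{B}.

\medskip
Finally, by \eqref{site}, the second coordinate in \eqref{main} equals
\[
 \tfrac12\cL_n\big(t,\cX_n(t)\big)+\tfrac12\cL_n\big(t,\cX_n(t)-\tfrac1N\big)+O(N^{-1/2}).
\]
By Steps 3 and 4, this converges to $\fL(t,\fX(t))=\fH(t)$ locally uniformly in $t$. \qed

\begin{remark}
Steps 3 and 4 and \eqref{site} also give the joint convergence of the walk and its whole local time field, which was first proved in \cite{KMMP26}.
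\end{remark}

\section{The joint generalized Ray-Knight theorem}\label{sec:RK}

The increments of forward curves are the variables $\xi_k(m)=\Phi_k(m)-m$. Let $\pi$ be the probability distribution on $\Z$ with $\pi(j)$ proportional to $\lambda^{j^2}$. It has mean $0$ and variance $\s^2$. The next lemma is proved in Appendix~\ref{sec:urn}.

\begin{lemma}\label{lem:urn}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $k,j\in\Z$ and $m\ge0$ we have $P(\xi_k(m)=j)\le\lambda^{j^2-|j|-1}$.
\item For $k\ne0$, $0\le m\le m'$, and any function $f$ with $|f(j)|\le e^{\beta|j|}$,
\[
 |Ef(\xi_k(m))-\pi(f)|\le Ce^{-cm},\qquad|E[\xi_k(m)\xi_k(m')]|\le Ce^{-c(m'-m)}.
\]
\item For every $b\in\N$, the probabilities $P(\xi_k(m')-\xi_k(m)\ge b)$ with $k\ne0$ and $0\le m<m'$ are bounded away from $0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:RK}]
Number the points so that $x_1\le\dots\le x_I$. Let $k_i=\fl{Nx_i}$, and let $S_i$ be the forward curve from $(k_i,\fl{\s h_i\sqrt N})$. By \eqref{flow},
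\[
 R^n_i(y):=\Lambda^{n,+}_{z_i}(y)=\frac{S_i(\fl{Ny})}{\s\sqrt N}.
\]
We call a sequence of processes \emph{$C$-tight} if it is tight and all its limits are continuous.

\medskip\noindent\emph{Step 1: limit curves stay together after they meet.}
Let $S,S'$ be two of the curves $S_1,\dots,S_I$ and the zero curve from $(0,0)$. Suppose that along a subsequence their rescaled versions converge jointly to continuous processes $R,R'$. Let $\rho$ be the first site at which both are defined and $|S-S'|\le\e\sqrt N$. The maps $\Phi_k$ are independent, so Proposition~\ref{prop:coal} gives
\[
 P\big(\rho<\infty,\ S(\rho+\ceil{\e N})\ne S'(\rho+\ceil{\e N})\big)\le C\sqrt\e.
\]
By the Skorokhod representation and Fatou's lemma,
\[
 P\big(R(u)=R'(u)\text{ and }R(v)\ne R'(v)\text{ for some $u$ and some }v>u+\e\big)\le C\sqrt\e.
\]
Letting $\e\downarrow0$, we see that almost surely $R$ and $R'$ coincide after their first meeting.

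\medskip\noindent\emph{Step 2: driving Brownian motions.}
Let $\zeta_i(k)$ be i.i.d.\ with law $\pi$, independent of the urns. Set $\Delta_i(k)=S_i(k)-S_i(k-1)$ if $k>k_i$, $k\ne0$, and $S_i(k-1)$ is at distance more than $N^{1/4}$ from each of
\[
 0,\ S_1(k-1),\ \dots,\ S_{i-1}(k-1).
\]
Otherwise set $\Delta_i(k)=\zeta_i(k)$. Let $E_k$ denote expectation given the urns and the $\zeta$'s at all sites less than $k$. By Lemma~\ref{lem:urn}(a) and (b),
\[
 E_k\Delta_i(k)=O(e^{-cN^{1/4}}),\qquad E_k[\Delta_i(k)\Delta_j(k)]=\s^2\ind{i=j}+O(e^{-cN^{1/4}}),\qquad E_k\Delta_i(k)^4\le C.
\]
Subtract the conditional means, whose sum is negligible, and divide by $\s\sqrt N$. We obtain a vector martingale difference array. Over any $\fl{Ny}$ consecutive steps its conditional covariance matrices sum to $y\,\mathrm{Id}+o(1)$, and its fourth moments sum to $o(1)$. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK86}, the processes
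\[
 B^n_i(y)=h_i+\frac1{\s\sqrt N}\sum_{k_i<k\le Ny}\Delta_i(k),\qquad y\ge x_i,
\]
converge jointly to independent Brownian motions $B_i$ started from $(x_i,h_i)$.

\medskip\noindent\emph{Step 3: one curve.}
Let $I=1$ and drop the index. We show that $(R^n,B^n)\Rightarrow(\Psi_x(B),B)$.

By Lemma~\ref{lem:urn}(a), the largest jump of $R^n$ or $B^n$ on a bounded interval tends to $0$ in probability. The jumps of the two processes agree, except at site $0$ and in steps that start from $S\le N^{1/4}$. Hence, uniformly over $u<v$ in a bounded interval,
\[
 |R^n(v)-R^n(u)|\le\osc_{[u,v]}B^n+o(1)\quad\text{in probability}.
\]
This is clear if $S>N^{1/4}$ throughout the corresponding range of sites. Otherwise, by looking at the first and last sites in that range where $S\le N^{1/4}$, we see that $R^n(u)$ and $R^n(v)$ both lie in $[0,\osc_{[u,v]}B^n+o(1)]$.

So $(R^n,B^n)$ is $C$-tight. Any limit $(R,B)$ satisfies $R\ge0$ and $R(x)=B(x)=h$, and $R-B$ is constant on every interval on which $R>0$. By Step 1 applied with the zero curve, $R$ stays at $0$ after its first zero in $[x\vee0,\infty)$. If $x\ge0$, this already says that $R=\Psi_x(B)$.

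If $x<0$, it remains to show that $R=\hat B$ on $[x,0]$. Fix $y\in(x,0)$. Either $R$ has no zero in $[x,y]$ and $R(y)=B(y)$, or it has a last zero $g$ there and $R(y)=B(y)-B(g)$. In both cases
\begin{equation}\label{upper}
 R(y)\le\hat B(y).
\end{equation}

For the opposite inequality we use duality. For $j<0$ let $F^*_j(m')$ be the number of down steps of $\fD^j$ before its $m'$-th up step, with $F^*_j(0)=0$. By mirror symmetry $F^*_j$ has the law of $\Phi_1$. Moreover, $\Phi_j(m)\ge m'$ if and only if $F^*_j(m')\le m$, since both say that $m'$ up steps occur before the $(m+1)$-th down step. Iterating, we get for $k<l<0$
\[
 P\big(\Phi_{k,l}(m)\ge m'\big)=P\big(F^*_{k+1}\circ\dots\circ F^*_l(m')\le m\big)=P\big(\Phi_{0,l-k}(m')\le m\big).
\]
Take $k=\fl{Nx}$, $l=\fl{Ny}$, $m=\fl{\s h\sqrt N}$ and $m'=\fl{\s u\sqrt N}$ with $u>0$. By the case $x=0$, the right side converges to the probability that a Brownian motion started from $u$ and absorbed at $0$ is at most $h$ at time $y-x$. By the reflection principle, this probability is $P(|B(y)|\ge u)=P(\hat B(y)\ge u)$. The portmanteau theorem now gives
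\[
 P(R(y)\ge u)\ge P(\hat B(y)\ge u)\qquad\text{for all }u>0.
\]
Together with \eqref{upper}, this forces $R(y)=\hat B(y)$ a.s. By continuity, $R=\hat B$ on $[x,0]$.

\medskip\noindent\emph{Step 4: several curves.}
Let $\tilde B^n_i$ be the process that Step 2 produces for the single curve $S_i$, using the same variables $\zeta_i(k)$. By Steps 2 and 3, the family $(R^n_i,\tilde B^n_i,B^n_i)_{i\le I}$ is $C$-tight. In any limit the $B_i$ are independent and $R_i=\Psi_{x_i}(\tilde B_i)$.

The processes $B^n_i$ and $\tilde B^n_i$ agree until $S_i$ comes within $N^{1/4}$ of one of $S_1,\dots,S_{i-1}$. Hence $B_i=\tilde B_i$, and so $R_i=\Psi_{x_i}(B_i)$, until $R_i$ first meets one of $R_1,\dots,R_{i-1}$. By Step 1, from then on $R_i$ follows the curve it met. Thus $R_1,\dots,R_I$ are coalescing RABs from $z_1,\dots,z_I$.
\end{proof}

\section{The crossing estimate}\label{sec:cross}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
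Let $k=\fl{Ny}$, $r=\fl{N/q}-1$, $M=\ceil{\s q\sqrt N}$ and $d=\ceil{\s\delta\sqrt N}$, with $n$ so large that $r\ge1$. If $G_n(y,q)<\delta$, then there are integer times $s,t$ with
\begin{equation}\label{bad}
 X_s\le k-r,\qquad X_t>k+r,\qquad\cE_t(k)\le M,\qquad|\cE_t(k)-\cE_s(k)|\le d.
\end{equation}

For $m\ge1$ let $A_m=\{\Phi_{k,k+r}(m-1)\ne\Phi_{k,k+r}(m)\}$, and let $A_0$ be the sure event. These events depend only on the urns at sites greater than $k$. By Proposition~\ref{prop:coal}, $P(A_m)\le C/\sqrt r$ for $m\ge1$. We claim that
\[
 \text{if $X_t>k+r$ and $\cE_t(k)=m$, then $A_m$ occurs.}
\]
Indeed, for $m\ge1$ we have $\tau_{k,m-1}<t\le\tau_{k,m}$. The walk is at $k$ at time $\tau_{k,m-1}$, so it steps from $k+r$ to $k+r+1$ between times $\tau_{k,m-1}$ and $\tau_{k,m}$. The claim now follows from \eqref{flow}.

Apply the same argument to $-X$, with $-k-1$ in place of $k$. This gives events $A'_{m'}$ that depend only on the urns at sites at most $k$, with $P(A'_{m'})\le C/\sqrt r$ for $m'\ge1$, such that
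\[
 \text{if $X_s\le k-r$ and $\cE^-_s(k+1)=m'$, then $A'_{m'}$ occurs.}
\]

So \eqref{bad} implies that $A_m\cap A'_{m'}$ occurs for $m=\cE_t(k)$ and $m'=\cE^-_s(k+1)$. Here $m\le M$, and $|m-m'|\le d+1$ by \eqref{balance}. Also $m\ge1$ if $k\ge0$, and $m'\ge1$ if $k<0$. Of the pairs $(m,m')$ allowed by these constraints, at most $d+1$ have a zero coordinate, and at most $M(2d+3)$ do not. Since $A_m$ and $A'_{m'}$ are independent,
\[
 P\big(G_n(y,q)<\delta\big)\le(d+1)\frac C{\sqrt r}+M(2d+3)\frac{C^2}r.
\]
As $n\to\infty$, the right side converges to $C\s\delta\sqrt q+2C^2\s^2q^2\delta$.
\end{proof}

\appendix

\section{Associated urn processes}\label{sec:urn}

\begin{proof}[Proof of Lemma~\ref{lem:urn}]
Let $\eta_k(m)=F_k(m)-m+(1-\sgn k)/2$ be the position of $\fD^k$ right after its $m$-th down step. Then $\xi_k(m)$ equals $\eta_k(m)$ for $k>0$, $\eta_k(m+1)$ for $k<0$, and $\eta_0(m+1)+\frac12$ for $k=0$. The sequence $(\eta_k(m))_{m\ge0}$ is a Markov chain on $\Z$, or on $\Z+\frac12$ if $k=0$. It starts from $0$, $\frac12$ or $1$, and its kernel is
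\[
 Q(i,j)=p_ip_{i+1}\cdots p_j\,(1-p_{j+1}),\qquad j\ge i-1,
\]
where $p_i\cdots p_j=1$ if $j=i-1$.

(a) Let $w(i)=\lambda^{i^2}$ and $v(i)=w(i)+w(i-1)$. Then $p_i=w(i)/v(i)$, so $w(i)=v(i)-v(i-1)p_{i-1}$. Hence the sum $\sum_{i\le j+1}w(i)p_i\cdots p_j$ telescopes to $v(j+1)$. Since $v(j+1)(1-p_{j+1})=w(j)$, the measure $w$ is invariant for $Q$ on either lattice. Therefore $Q^m(i,j)\le w(j)/w(i)$, which gives (a).

(b) Let $V(j)=e^{\beta|j|}=\lambda^{-|j|}$ on $\Z$. For $j\ge i$ we have $Q(i,j)\le p_j(1-p_{j+1})\le\lambda^{2|j|-1}$. Also, $Q(i,i-1)V(i-1)$ is at most $\lambda V(i)$ if $i\ge1$, and at most $1$ if $i\le0$. So
\[
 QV\le\lambda V+C.
\]
For an irreducible aperiodic chain on a countable set, such a drift condition, with $V\ge1$ having finite sublevel sets, implies geometric ergodicity \cite[Theorem 15.0.1]{MT09}:
\[
 \sum_j|Q^m(i,j)-\pi(j)|\,V(j)\le CV(i)e^{-cm}.
\]
This is the first bound in (b). Since $\pi$ is centered, it also gives
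\[
 \big|E[\xi_k(m')\mid\xi_k(m)]\big|\le CV(\xi_k(m))\,e^{-c(m'-m)}.
\]
The second bound follows from this and (a).

(c) By (a), there is $K\in\N$ with $P(|\xi_k(m)|>K)\le1/4$ for all $k,m$. With probability at least $1/2$, both $|\xi_k(m)|\le K$ and $|\xi_k(m'-1)|\le K$. Given this event, $\xi_k(m')=K+b$ with probability at least $\min_{|i|\le K}Q(i,K+b)>0$.
\end{proof}

\section{Proof of the coalescence estimate}\label{sec:coal}

The gap between two forward curves is nearly a martingale. We first change it by a bounded amount so that it becomes a supermartingale.

\begin{lemma}\label{lem:W}
There are a function $W$ on $\{(m,m')\in\Z_+^2:m\le m'\}$ and constants $b\in\N$, $\delta>0$ such that
\begin{equation}\label{Wbound}
 0\le W(m,m')-(m'-m)\le b\,\ind{m<m'},
\end{equation}
and, for all $k\ne0$ and $m<m'$, the increment $Y=W(\Phi_k(m),\Phi_k(m'))-W(m,m')$ satisfies
\[
 EY\le0\qquad\text{and}\qquad EY^-\ge\delta.
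\]
\end{lemma}

\begin{proof}
Let $k\ne0$, and fix $0<a<\min(1,\beta,c)$ with $c$ as in Lemma~\ref{lem:urn}(b). As $m\to\infty$, uniformly in $k$, we have $E\xi_k(m)=o(e^{-am})$ and $Ee^{-a\xi_k(m)}\to\sum_j\pi(j)e^{-aj}>1$. So there is $K\in\N$ such that
\[
 Ee^{-a\Phi_k(m)}-e^{-am}\ge|E\xi_k(m)|\qquad\text{for }m\ge K.
\]
Define
\[
 \varphi(m)=m-e^{-am},\qquad\psi(m)=\max\{m+e^{-am},\ K+e^{-aK}\}.
\]
Then $E\varphi(\Phi_k(m))\le\varphi(m)$ for $m\ge K$. Also $E\psi(\Phi_k(m))\ge\psi(m)$ for \emph{all} $m$. Indeed, $m+e^{-am}$ is increasing, so $\psi(m)=m+e^{-am}$ for $m\ge K$, while for $m\le K$ the value $\psi(m)$ is the minimum of $\psi$.

With a constant $A\in\N$ to be chosen, set
\begin{equation}\label{W}
 U(m,m')=\varphi(m')-\psi(m)+K+2,\qquad W(m,m')=\big(U(m,m')+A\big)\ind{m<m'}.
\end{equation}
We have $0\le U(m,m')-(m'-m)\le K+2$, so \eqref{Wbound} holds with $b=A+K+2$. Since $U(m,m')\ge0$ for $m\le m'$,
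\[
 EW(\Phi_k(m),\Phi_k(m'))\le EU(\Phi_k(m),\Phi_k(m'))+A\,P(\Phi_k(m)<\Phi_k(m')).
\]
Let $m<m'$. If $m'\ge K$, the right side is at most $U(m,m')+A=W(m,m')$. If $m'<K$, it is at most
\[
 E\Phi_k(K)+K+2+A\big(1-P(\Phi_k(K)=0)\big).
\]
The law of $\Phi_k$ depends only on the sign of $k$, and $P(\Phi_k(K)=0)>0$. So for $A$ large this is at most $A\le W(m,m')$. Thus $EY\le0$ in both cases.

By \eqref{Wbound}, $Y\ge\xi_k(m')-\xi_k(m)-b$. By Lemma~\ref{lem:urn}(c), there is $\delta>0$ such that $P(Y\ge1)\ge\delta$ for all $k\neq0$ and $m<m'$. Hence $EY^-\ge EY^+\ge\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coal}]
Let $r=l-k$, and suppose first that $0\notin\{k+1,\dots,l\}$. By Lemma~\ref{lem:W},
\[
 M_j=W(\Phi_{k,k+j}(m),\Phi_{k,k+j}(m')),\qquad0\le j\le r,
\]
is a non-negative supermartingale. It vanishes exactly when the two curves have merged. Let $T$ be the first $j$ with $M_j=0$, and $T=\infty$ if there is none.

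Put $\theta=\delta^{-1}\sqrt{2/r}$. Since $e^{-u}\ge1-u+(u^-)^2/2$ for all real $u$, the increments in Lemma~\ref{lem:W} satisfy
\[
 Ee^{-\theta Y}\ge1+\frac{\theta^2\delta^2}2=1+\frac1r.
\]
So $(1+1/r)^{-(j\wedge T)}e^{-\theta M_j}$ is a submartingale. As $(1+1/r)^r\ge2$,
\[
 1-\theta M_0\le e^{-\theta M_0}\le E(1+1/r)^{-(r\wedge T)}\le1-\tfrac12P(T>r).
\]
Therefore $P(T>r)\le2\theta M_0\le C(m'-m)/\sqrt r$, by \eqref{Wbound}.

Now suppose $k<0\le l$. The case $r=1$ is trivial, so let $r\ge2$. One of the numbers $-1-k$ and $l$ is at least $(r-1)/2$. If it is $-1-k$, apply the first case to $\Phi_{k,-1}$. If it is $l$, apply the first case to $\Phi_{0,l}$, conditionally on the urns at sites at most $0$, and use the bound
\[
 E[\Phi_{k,0}(m')-\Phi_{k,0}(m)]\le C\,E[\Phi_{k,-1}(m')-\Phi_{k,-1}(m)]\le C\,W(m,m')\le C(1+b)(m'-m).
\]
Here the first inequality follows from Lemma~\ref{lem:urn}(a) at site $0$, and the other two from the supermartingale property and \eqref{Wbound}.
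\end{proof}

\end{document}
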